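\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\cc{\curvearrowright}
\newcommand\dist{\operatorname{dist}}

\begin{document}

\title{A short proof that the boundary of a Gromov hyperbolic group is not of stable type $III_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a non-elementary Gromov hyperbolic group act on its boundary, equipped with a quasi-conformal measure. L.~Bowen proved that a single number $r\in(1,\infty)$ lies in the ratio set of the product of this action with every probability-measure-preserving action. This excludes both type $III_0$ and stable type $III_0$.

We give a short proof in the same generality. It rests on a criterion, valid for any ergodic action, that involves only four sequences of points. On the boundary these points are supplied by the Borel--Cantelli lemma. No counting estimates are needed, and nothing is assumed about the measure beyond the definition of quasi-conformality.
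\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Ratio set}

Throughout, $\Gamma$ is a countable group and probability spaces are standard. For a nonsingular action $\Gamma\cc(B,\nu)$, write
$$R(g,b)=\log\frac{d\nu\circ g}{d\nu}(b),\qquad\text{so that}\qquad \nu(gE)=\int_E e^{R(g,b)}\,d\nu(b).$$
After setting $R=0$ on a suitable invariant null set, we may assume that $R$ is Borel and that $R(gh,b)=R(g,hb)+R(h,b)$ for all $g,h,b$.

The {\em ratio set} consists of those $r\in[0,\infty]$ such that, for each set $A\subset B$ of positive measure and each neighborhood $V$ of $r$, some $g\ne e$ satisfies
$$\nu\big(\{b\in A:~gb\in A,~e^{R(g,b)}\in V\}\big)>0.$$
An ergodic action has {\em type} $III_0$ when this set is $\{0,1,\infty\}$, type $III_\lambda$ ($0<\lambda<1$) when it is $\{0,\infty\}\cup\lambda^\ZZ$, and type $III_1$ when it is $[0,\infty]$.

\subsection{Stable ratio set}

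A number belongs to the {\em stable ratio set} $SRS(\Gamma\cc(B,\nu))$ if it is in the ratio set of $\Gamma\cc(B\times X,\nu\times\mu)$ for every probability-measure-preserving (pmp) action $\Gamma\cc(X,\mu)$. The action on $B$ is {\em weakly mixing} if its product with each ergodic pmp action is ergodic. Its {\em stable type} is then read off from the stable ratio set by the rule above.

\subsection{The main result}

We give a new proof of the following theorem. The geometric terms are defined in \S\ref{sec:Gromov}.

\begin{thm}[Bowen \cite{Bo14}]\label{thm:main}
Suppose that $(\Gamma,d)$ is a hyperbolic group which is non-elementary and uniformly quasi-geodesic, and that $\nu$ is a quasi-conformal measure on $\partial\Gamma$. Then
$$e^T\in SRS(\Gamma\cc(\partial\Gamma,\nu))\quad\text{for some }T\in(0,\infty).$$
In particular the type of the action is not $III_0$, and neither is its stable type when the action is weakly mixing.
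\end{thm}

Weak mixing has since been established by Bader and Furman \cite{BF17}; we will not use it. Before \cite{Bo14}, Izumi, Neshveyev and Okayasu \cite{INO08} had computed the ordinary ratio set for harmonic measures of finite range random walks on hyperbolic groups. Their proof uses H\"older continuity of the Radon--Nikodym cocycle, which a quasi-conformal measure need not have. Gekhtman \cite{Ge13} extended Bowen's method to mapping class groups. I know of no earlier proof of Theorem \ref{thm:main} that avoids this method.

\subsection{The Maharam extension and ergodic theorems}

The {\em Maharam extension} of $\Gamma\cc(B,\nu)$ is the action $g(b,t)=(gb,t-R(g,b))$ on $B\times\RR$. Bowen and Nevo \cite{BN13} use it to construct ergodic averages on non-amenable groups, and they introduced stable type in order to identify the limits of these averages. The application to hyperbolic groups is in \cite{BN15}. Classically, logarithms of elements of the ratio set are the common periods in $t$ of the invariant functions on the Maharam extension \cite{Sc77}. Lemma \ref{lem:curves} below is a form of this principle, and we prove it directly.

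\subsection{Organization and discussion of proofs}

The starting point is due to Bowen. If $b$ is near $b'$, $gb$ is near $gb'$, and $R(g,b),R(g,b')$ are bounded, then $R(g,b)-R(g,b')$ ought to be almost a period. In \cite{Bo14}, nearness refers to a metric fixed in advance. Since invariant functions are only measurable, one must then average over triples $(g,b,b')$ and show that each of the four points has a distribution of bounded density. This is what requires the admissible families of kernels, the counts of group elements in intersections of spheres and horospheres, and the special topological models of pmp actions.

Here we choose the invariant function first and measure nearness by its values. The resulting criterion (\S\ref{sec:criterion}) asks for just one quadruple $b,b',gb,gb'$ in each of a sequence of sets of positive measure, so there is no distribution to control. After fixing notation in \S\ref{sec:Gromov}, we find these quadruples in \S\ref{sec:boundary}. The input, proved in \S\ref{sec:SAT}, is that a set of positive measure in $\partial\Gamma$ has translates of measure close to $1$. Besides the constructions just listed, the proof dispenses with ergodic decomposition, the growth rate of $\Gamma$ and Ahlfors regularity of $\nu$.

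The property proved in \S\ref{sec:SAT} is Jaworski's {\em strong approximate transitivity} \cite{Ja94}. It is known for quasi-conformal measures, and a stronger form is obtained in \cite{BF17} by Lebesgue differentiation; we get by with Fubini's theorem. The idea of applying it to preimages of small balls under an equivariant map is borrowed from the proof that it implies metric ergodicity \cite{GW16,BF17}.

\subsection{An example}

The quadruples are easy to see in the free group of rank $r\ge2$, with the uniform measure on infinite reduced words. Put $v=\log(2r-1)$. Given a reduced word $w$, choose a generator $x$ such that $wx$ and $wx^{-1}$ are both reduced. The element $g=wxw^{-1}$ fixes $b=wx^{-1}x^{-1}\cdots$ and $b'=wxx\cdots$, and its logarithmic derivative is $v$ near $b$ and $-v$ near $b'$. Thus every cylinder, however small, contains a quadruple with bounded derivatives and difference $2v$. This agrees with the stable type $III_\lambda$, $\lambda=e^{-2v}$, recorded in \cite{Bo14}. In \S\ref{sec:boundary} we again use conjugates of a fixed element, with arbitrary sets of positive measure in place of cylinders.

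\section{A criterion for membership in the stable ratio set}\label{sec:criterion}

In this section $\Gamma\cc(B,\nu)$ is any ergodic nonsingular action, and $SRS$ denotes its stable ratio set.

\begin{thm}\label{thm:criterion}
There are Borel sets $L_1\supset L_2\supset\cdots$ of positive measure in $B$ with the following property. Suppose $g_n\in\Gamma$ and $b_n,b'_n\in B$ satisfy
\begin{enumerate}
\item[(a)] $b_n,\ b'_n,\ g_nb_n,\ g_nb'_n\in L_n$ for all large $n$;
\item[(b)] $R(g_n,b_n)\to s$ and $R(g_n,b'_n)\to s'$ for some real numbers $s>s'$.
\end{enumerate}
Then $e^{s-s'}\in SRS$.
\end{thm}

\subsection{Curves in $L^1$}

Give the space $C(\RR,L^1(\mu))$ of continuous curves the topology of uniform convergence on compact sets. It is separable and metrizable. A {\em period} of a curve $\phi$ is a number $T>0$ such that $\phi(t+T)=\phi(t)$ for all $t$.

\begin{lem}\label{lem:curves}
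There are a pmp action $\Gamma\cc(X,\mu)$ and a Borel map $b\mapsto f_b$ from $B$ to $C(\RR,L^1(\mu))$ such that
\begin{equation}\label{eq:equiv}
f_{gb}(t)\circ g=f_b(t+R(g,b))\qquad\text{for all }g,b,t,
\end{equation}
and such that, for a.e.\ $b$, every period $T$ of $f_b$ satisfies $e^T\in SRS$.
\end{lem}

\begin{proof}
Let $U=\{T>0:~e^T\notin SRS\}$. If $U$ is empty, take $f_b=0$. Otherwise, for each $T\in U$ there are a pmp action $\Gamma\cc(X_T,\mu_T)$, a Borel set $A_T\subset B\times X_T$ of positive measure, and an open interval $I_T\subset(0,\infty)$ containing $T$, such that
\begin{equation}\label{eq:gap}
R(g,b)\notin I_T\quad\text{whenever }(b,x)\in A_T\text{ and }(gb,gx)\in A_T.
\end{equation}
Indeed, this is trivial for $g=e$. For each $g\neq e$ the definition of the ratio set gives it outside a null set, which we delete from $A_T$.

Choose a countable set $J\subset U$ such that the intervals $I_j$ ($j\in J$) cover $U$. Let $X$ be the disjoint union of the $X_j$, let $\mu$ be a convex combination of the $\mu_j$ with positive weights, and let $A=\bigcup_{j\in J}A_j\subset B\times X$. Define
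\begin{align*}
S(b,x)&=\{R(g,b):~g\in\Gamma,~(gb,gx)\in A\},\\
f_b(t)(x)&=\min\{1,\dist(t,S(b,x))\},
\end{align*}
where $\dist(t,\emptyset)=\infty$. The last expression is Borel in $(b,x)$ and $1$-Lipschitz in $t$. So $f_b$ is a continuous curve, and $b\mapsto f_b$ is Borel by Fubini's theorem. The cocycle identity gives $S(gb,gx)=S(b,x)-R(g,b)$, which proves \eqref{eq:equiv}.

If $(b,x)\in A_j$, then $S(b,x)$ contains $0$ and, by \eqref{eq:gap}, misses $I_j$. Hence $f_b(0)(x)=0<f_b(T)(x)$ for all $T\in I_j$. It follows that $f_b$ has no period in $I_j$ when $b$ lies in
$$B_j=\big\{b:~\mu(\{x:(b,x)\in A_j\})>0\big\},$$
a set of positive measure. By \eqref{eq:equiv}, the curves $f_b$ and $f_{gb}$ have the same periods. So $f_b$ has no period in $U$ when $b\in\bigcap_{j\in J}\Gamma B_j$, and this set is conull by ergodicity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

Take $f$ from Lemma \ref{lem:curves} and fix a compatible metric on $C(\RR,L^1(\mu))$. By separability, $f_b$ lies in the support of the image measure $f_*\nu$ for a.e.\ $b$. So this support contains a curve $\phi$ all of whose periods $T$ satisfy $e^T\in SRS$. The sets
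$$L_n=\{b\in B:~\dist(f_b,\phi)<1/n\}$$
decrease and have positive measure.

Suppose (a) and (b) hold, and let $t\in\RR$. Since $g_n$ preserves $\mu$, equation \eqref{eq:equiv} gives
$$\big\|f_{b_n}(t+R(g_n,b_n))-f_{b'_n}(t+R(g_n,b'_n))\big\|_1=\big\|f_{g_nb_n}(t)-f_{g_nb'_n}(t)\big\|_1.$$
By (a), all four curves in this identity converge to $\phi$ uniformly on compact sets. By (b), the limit of the identity is $\|\phi(t+s)-\phi(t+s')\|_1=0$. Thus $s-s'$ is a period of $\phi$, and $e^{s-s'}\in SRS$. \qed

\section{Gromov hyperbolic groups}\label{sec:Gromov}

This section contains only definitions and standard facts. Let $d$ be a left-invariant metric on $\Gamma$ with finite balls, and put
$$|g|=d(e,g),\qquad (x|y)=\tfrac12\big(|x|+|y|-d(x,y)\big).$$
The pair $(\Gamma,d)$ is a {\em hyperbolic group} if, for some $\delta>0$ and all $x,y,z$,
\begin{equation}\label{eq:hyp}
(x|y)\ge\min\{(x|z),(z|y)\}-\delta.
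\end{equation}
It is {\em non-elementary} if $\Gamma$ is not virtually cyclic.

\subsection{The Gromov boundary}

The boundary $\partial\Gamma$ consists of the sequences $(x_i)$ in $\Gamma$ with $(x_i|x_j)\to\infty$, where $(x_i)$ and $(y_i)$ are identified if $(x_i|y_i)\to\infty$. On $\overline\Gamma=\Gamma\cup\partial\Gamma$ one sets $(x|y)=\inf\liminf_i(x_i|y_i)$. The infimum is over sequences representing $x$ and $y$, points of $\Gamma$ being represented by constant sequences.

We call $(\Gamma,d)$ {\em uniformly quasi-geodesic} if there is $c>0$ such that any two distinct points of $\overline\Gamma$ are joined by a $(1,c)$-quasi-geodesic, that is, a map $q$ from an interval to $\Gamma$ with $\big|d(q(s),q(t))-|s-t|\big|\le c$. Then $d$ is quasi-isometric to a word metric, and $\partial\Gamma$ is the usual boundary of the word hyperbolic group $\Gamma$ (see \cite{BS00}). We use the following facts about such groups; see \cite[\S5]{Va05} and \cite[Chapters 7 and 8]{GH90}.

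\begin{enumerate}
\item[(G1)] $\overline\Gamma$ is a metrizable compactification of the discrete set $\Gamma$, and left translations extend to homeomorphisms of it. A sequence $x_n\in\overline\Gamma$ converges to $\omega\in\partial\Gamma$ if and only if $(x_n|\omega)\to\infty$. In particular, $(x|\omega)=\infty$ exactly when $x=\omega$.
\item[(G2)] The extended product is symmetric, lower semicontinuous (hence Borel), and satisfies \eqref{eq:hyp} on $\overline\Gamma$. If $g,y_i\in\Gamma$ and $y_i\to\xi\in\partial\Gamma$, then every limit point of $(y_i|g)$ is within $2\delta$ of $(\xi|g)$.
\item[(G3)] If $\Gamma$ is non-elementary, no point of $\partial\Gamma$ is fixed by all of $\Gamma$.
\end{enumerate}

If $\xi\ne\omega$ are boundary points, then
\begin{equation}\label{eq:near}
|(\xi|x)-(\xi|\omega)|\le\delta\quad\text{for all }x\in\overline\Gamma\text{ close enough to }\omega.
\end{equation}
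Indeed, two applications of \eqref{eq:hyp} give this as soon as $(x|\omega)>(\xi|\omega)+\delta$.

\subsection{Quasi-conformal measures}

The {\em horofunction} of $\xi\in\partial\Gamma$ is $h_\xi(g)=\inf\liminf_i\,(d(g,y_i)-|y_i|)$, with the infimum over sequences $y_i\to\xi$ in $\Gamma$. A quasi-invariant Borel probability measure $\nu$ on $\partial\Gamma$ is {\em quasi-conformal} if there is $v>0$ such that $R(g^{-1},\xi)+v\,h_\xi(g)$ is bounded, uniformly over all $g$ and a.e.\ $\xi$.

Write $x\doteq y$ if $|x-y|\le C$, and $x\asymp y$ if $C^{-1}y\le x\le Cy$, where $C$ depends only on $(\Gamma,d)$ and $\nu$. Since $d(g,y)-|y|=|g|-2(y|g)$, fact (G2) turns quasi-conformality into
\begin{equation}\label{eq:qc}
R(g^{-1},\xi)\doteq v\big(2(\xi|g)-|g|\big)\qquad\text{for all }g\text{ and a.e.\ }\xi.
\end{equation}

\section{The stable ratio set of the Gromov boundary}\label{sec:boundary}

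From now on $(\Gamma,d)$ and $\nu$ are as in Theorem \ref{thm:main}. The proof of the next lemma is given in \S\ref{sec:SAT}.

\begin{lem}\label{lem:SAT}
The measure $\nu$ has no atoms and has full support. If $\nu(L)>0$ and $\epsilon>0$, then there are $a\in\Gamma$ with $|a|$ arbitrarily large and $\nu(aL)>1-\epsilon$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main} given Lemma \ref{lem:SAT}]
By the lemma, an invariant set of positive measure is conull. So the action is ergodic, and Theorem \ref{thm:criterion} provides sets $L_1\supset L_2\supset\cdots$. We will find sequences satisfying its conditions (a) and (b).

Choose $a_n\in\Gamma$ with $|a_n|\to\infty$ and $\nu(a_nL_n)>1-2^{-n}$. Because the $L_n$ decrease, any subsequence of $(a_n)$ has the same two properties. We may therefore assume $a_n\to\omega\in\partial\Gamma$. By (G3) there is $u\in\Gamma$ with $u\omega\ne\omega$. Put
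$$g_n=a_n^{-1}u^{-1}a_n.$$

By the Borel--Cantelli lemma, a.e.\ $\xi$ lies in $a_nL_n$ for all large $n$. By nonsingularity, so does $u^{-1}\xi$. Thus a.e.\ $\xi$ satisfies
\begin{equation}\label{eq:return}
a_n^{-1}\xi\in L_n\quad\text{and}\quad g_n(a_n^{-1}\xi)=a_n^{-1}u^{-1}\xi\in L_n\qquad\text{for all large }n.
\end{equation}
Let $\Omega$ be the set of $\xi\notin\{\omega,u\omega\}$ for which \eqref{eq:qc} and \eqref{eq:return} hold. It is conull because $\nu$ has no atoms, and hence dense because $\nu$ has full support.

For $\xi\in\Omega$, the cocycle identity and \eqref{eq:qc} give
\begin{align*}
R(g_n,a_n^{-1}\xi)&=R((ua_n)^{-1},\xi)-R(a_n^{-1},\xi)\\
&\doteq 2v\big((\xi|ua_n)-(\xi|a_n)\big)+v\big(|a_n|-|ua_n|\big).
\end{align*}
The last term is at most $v|u|$ in absolute value. Also $a_n\to\omega$ and $ua_n\to u\omega$. So by \eqref{eq:near} there is a constant $C$, independent of $\xi$, such that for each $\xi\in\Omega$ and all large $n$,
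\begin{equation}\label{eq:Phi}
|R(g_n,a_n^{-1}\xi)-\Phi(\xi)|\le C,\qquad\text{where }\Phi(\xi)=2v\big((\xi|u\omega)-(\xi|\omega)\big).
\end{equation}

By (G1) and \eqref{eq:near}, the function $\Phi$ is finite on $\Omega$, tends to $+\infty$ as $\xi\to u\omega$, and tends to $-\infty$ as $\xi\to\omega$. Since $\Omega$ is dense, it contains points $\xi,\xi'$ with $\Phi(\xi)>C$ and $\Phi(\xi')<-C$. Set
$$b_n=a_n^{-1}\xi,\qquad b'_n=a_n^{-1}\xi'.$$
Condition (a) is \eqref{eq:return}, and it survives passage to a subsequence. By \eqref{eq:Phi}, along some subsequence $R(g_n,b_n)$ and $R(g_n,b'_n)$ converge to real numbers $s>0>s'$. This is (b).

Hence $e^T$ is in the stable ratio set for $T=s-s'\in(0,\infty)$. Taking $X$ to be a point shows that $e^T$ is also in the ratio set. So neither set equals $\{0,1,\infty\}$.
\end{proof}

\section{Proof of Lemma \ref{lem:SAT}}\label{sec:SAT}

We begin with the usual estimate for the Poisson kernel along a ray (compare \cite{Ga14}). For each $\xi\in\partial\Gamma$ choose a $(1,c)$-quasi-geodesic $q:[0,\infty)\to\Gamma$ from $e$ to $\xi$, and write $\xi_n=q(n)$. Then $|\xi_n|\doteq n$. Also $(q(t)|\xi_n)\doteq n$ for $t\ge n$, so $(\xi|\xi_n)\doteq n$ by (G2). For any $\eta\in\partial\Gamma$ we have $(\eta|\xi_n)\le|\xi_n|\doteq n$, and so \eqref{eq:hyp} yields
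\begin{align*}
(\eta|\xi_n)&\ge\min\{(\xi|\xi_n),(\xi|\eta)\}-\delta\doteq\min\{n,(\xi|\eta)\},\\
(\xi|\eta)&\ge\min\{(\xi|\xi_n),(\eta|\xi_n)\}-\delta\doteq(\eta|\xi_n).
\end{align*}
Together these three bounds say that $(\eta|\xi_n)\doteq\min\{n,(\xi|\eta)\}$. Define the symmetric function
$$K_n(\xi,\eta)=\exp\big(2v\min\{n,(\xi|\eta)\}-vn\big).$$
By \eqref{eq:qc}, for every $\xi$, every $n$ and every Borel set $E\subset\partial\Gamma$,
\begin{equation}\label{eq:kernel}
\int_E K_n(\xi,\eta)\,d\nu(\eta)\asymp\nu(\xi_n^{-1}E)\le1.
\end{equation}
By (G1), $(\xi|\cdot)$ is bounded on any closed set that omits $\xi$. Therefore
\begin{equation}\label{eq:decay}
\lim_{n\to\infty}\int_E K_n(\xi,\eta)\,d\nu(\eta)=0\qquad\text{if $E$ is closed and }\xi\notin E.
\end{equation}

Taking $E=\{\xi\}$ in \eqref{eq:kernel} shows that $e^{vn}\nu(\{\xi\})$ is bounded, so $\nu$ has no atoms. If $E$ is the support of $\nu$, then $\nu(\xi_n^{-1}E)=1$ by nonsingularity. So \eqref{eq:kernel} and \eqref{eq:decay} force every $\xi$ to lie in $E$.

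Finally, let $\nu(L)>0$. By inner regularity we may assume that $L$ is closed. Let $L^c=\partial\Gamma\setminus L$. By \eqref{eq:kernel}, \eqref{eq:decay} and bounded convergence, the integral of $K_n$ over $L^c\times L$ tends to $0$. Since $K_n$ is symmetric, this means that
$$\int_L\left(\int_{L^c}K_n(\xi,\eta)\,d\nu(\eta)\right)d\nu(\xi)\longrightarrow0.$$
As $\nu(L)>0$, another use of \eqref{eq:kernel} gives $\inf_{\xi\in L}\nu(\xi_n^{-1}L^c)\to0$. So for every large $n$ there is $\xi\in L$ such that $a=\xi_n^{-1}$ satisfies $\nu(aL)>1-\epsilon$ and $|a|\doteq n$. \qed

\end{document}
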